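\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\eul}{{\widehat X}}
\newcommand{\ut}{{\underline t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Sharp error rates of tamed Euler schemes]{Sharp $L_p$-error rates of tamed Euler schemes for SDEs with superlinear coefficients and an irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study SDEs whose coefficients satisfy a coercivity condition with parameter $p_0$ and a monotonicity condition with parameter $p_1$, and whose drift has a local Lipschitz constant of order $|x|^\ell$. In a region where the noise is non-degenerate, the drift may be perturbed by an arbitrary bounded measurable function. In every dimension we prove that the tamed Euler scheme attains the $L_p$-error rate $1/2$ in the supremum norm, without logarithmic loss, for an explicit range of $p$. For scalar equations this range is $p<\min(p_1,p_0/(\ell+1))$, and examples show that neither bound can be raised. A milder taming replaces $p_0/(\ell+1)$ by $2p_0/(\ell+2)$. Beyond the latter value, no method based on the same Brownian increments attains the rate $1/2$ in general.
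\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfying the usual conditions. We are concerned with the strong approximation of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\in[0,1],\qquad X_0=x_0\in\R^d,
\end{equation}
with measurable coefficients $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$.

If the coefficients grow superlinearly, the Euler scheme may diverge in $L_p$ \cite{HJK11}, and a standard remedy is to tame them \cite{HJK12}. Suppose that they satisfy a coercivity condition with parameter $p_0$ and a monotonicity condition with parameter $p_1$, and that the local Lipschitz constant of $\mu$ grows like $|x|^\ell$. Sabanis \cite{Sab16} proved the $L_p$-error rate $1/2$ for a tamed Euler scheme if $p_0\ge4\ell+2$ and $p<\min(p_1,p_0/(2\ell+1))$. For smooth coefficients, other strengths of taming and the asymptotic error distribution are studied in \cite{DJX26}.

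A second line of work treats irregular drifts without superlinear growth. The Euler scheme has rate $1/2$ for scalar equations with a piecewise Lipschitz drift \cite{MGY20}, and every rate below $1/2$ for a multidimensional version of this class \cite{MRY25}. For a bounded measurable drift and a uniformly elliptic $\sigma\in C^2_b$, every rate below $1/2$ is obtained in \cite{DGL23}. For less regular $\sigma$, bounds with logarithmic factors are given in \cite{LL21,WHLY26}.

M\"uller-Gronbach, Sabanis and Yaroslavtseva \cite{MSY22} combined the two difficulties. They consider $d=m=1$ and allow $\mu$ to jump at finitely many points at which $\sigma$ does not vanish. Let the local Lipschitz constant of $\sigma$ grow like $|x|^{\ell_\sigma}$. Their main result is that the scheme of \cite{Sab16} has rate $1/2$ in the supremum norm if $p_1>2$,
\begin{equation}\label{old}
p_0>2k^*\quad\text{and}\quad p<\min(p_1,p_0/k^*),\qquad\text{where }k^*=\ell+\max(\ell,2\ell_\sigma+2)+1 .
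\end{equation}
They leave the multidimensional case for future work. Related scalar results are \cite{HG22,SS22}, where $\sigma$ is globally Lipschitz, and \cite{DNP23}, which gives $L_1$-rates for an adaptive scheme and a locally H\"older $\sigma$.

We improve the theorem of \cite{MSY22} as follows.
\begin{itemize}
\item The dimension is arbitrary, and the finitely many jumps are replaced by an arbitrary bounded measurable perturbation of the drift. The rate is still exactly $1/2$ (Theorem~\ref{T2}). In particular, the loss in the rate of \cite{DGL23} is removed, and Lipschitz continuity of $\sigma$ suffices (Corollary~\ref{C1}).
\item For $d=1$, the condition \eqref{old} is replaced by $p_0>2$ and $p<\min(p_1,p_0/(\ell+1))$, and we obtain a rate for every $p<\min(p_0,p_1)$. In all dimensions the range is larger than that of \cite{Sab16}, so the result is new for continuous drifts as well.
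\item The scalar range is sharp. The rate $1/2$ can fail for every $p\ge p_0/(\ell+1)$ (Theorem~\ref{T4}), and it can fail for every $p>p_1$ however large $p_0$ is (Theorem~\ref{T5}).
\item For $d=1$, a milder taming has rate $1/2$ for $p<\min(p_1,2p_0/(\ell+2))$ (Theorem~\ref{T3}). No method based on $W_{1/n},\dots,W_1$ improves the bound $2p_0/(\ell+2)$ (Theorem~\ref{T4}).
\end{itemize}
For example, if $\ell=2$ and $\ell_\sigma=1$, then \eqref{old} requires $p_0>14$ and $p<p_0/7$. We need only $p<p_0/3$ for the same scheme and $p<p_0/2$ for the new one. The cases that remain open are listed in Remark~\ref{open}.

Two observations drive the upper bounds. First, for moments of order below $p_0$ the coercivity condition leaves some dissipation unused. As a result, time integrals of the coefficients along the scheme are as integrable as the running maximum of the scheme. Second, the quadrature error of a bounded measurable function along the scheme is a martingale up to small terms, which we see by solving a discrete Poisson equation. The framework around these observations is known. The transformation goes back to \cite{Zvo74,Ver80}, its combination with Krylov's estimate and maximal functions is as in \cite{Zha11,LL21}, and the reduction to a quadrature problem is as in \cite{DG20,NS21}. The proof of Theorem~\ref{T5} uses the method of \cite{Roo80,KP91} for limits of normalized errors.

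Section~\ref{s2} contains the assumptions and the results, and Section~\ref{s3} contains the proofs.

\section{Main results}\label{s2}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\jb{x}=(1+|x|^2)^{1/2}$, $a=\sigma\sigma^\top$, and $\|\cdot\|_\infty$ for the supremum norm. Let $p_0,p_1\in(2,\infty)$ and $\ell\in[0,\infty)$. We assume that the following conditions hold for some $c\in(0,\infty)$ and all $x,y\in\R^d$.
\begin{itemize}
\item[(B1)] $2x\cdot\mu(x)+(p_0-1)|\sigma(x)|^2\le c\jb{x}^2$.
\item[(B2)] $\mu=\mu_0+b$, where $b$ is bounded and Borel measurable, and
\begin{itemize}
\item[(i)] $2(x-y)\cdot(\mu_0(x)-\mu_0(y))+(p_1-1)|\sigma(x)-\sigma(y)|^2\le c|x-y|^2$,
\item[(ii)] $|\mu_0(x)-\mu_0(y)|\le c(\jb{x}+\jb{y})^\ell|x-y|$.
\end{itemize}
\item[(B3)] Put $K=\{b\neq0\}$ and $K_r=\{x:\dist(x,K)<r\}$. There is $\delta\in(0,1]$ such that, on $K_{5\delta}$, the functions $\mu_0$ and $\sigma$ are bounded and Lipschitz continuous and $a\ge\delta I$.
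\end{itemize}
The set $K$ may be empty or unbounded. We also fix $\gamma\ge0$ such that, for some $c$ and all $x$,
\begin{equation}\label{gam}
|\mu(x)|\le c\jb{x}^{\gamma}\bigl(\jb{x}+|x\cdot\mu(x)|/\jb{x}\bigr).
\end{equation}

\begin{rem}\label{Rgam}
One can take $\gamma=0$ if $d=1$, or if $x\cdot\mu(x)\le c-|x|^{\ell+2}/c$. The value $\gamma=\ell/(\ell+1)$ is always admissible. To see this, let $\mu_0(x)\ne0$ and apply (B2)(i) with $y=-r\mu_0(x)/|\mu_0(x)|$ and $r=\jb{x}^{1/(\ell+1)}$. Since $|\mu_0(y)|\le c\jb{x}$, this gives $r|\mu_0(x)|\le|x\cdot\mu_0(x)|+c\jb{x}^2$.
\end{rem}

\begin{rem}
Let $d=m=1$ and $p_0,p_1>2$, and assume the conditions (A1) to (A4) of \cite{MSY22} with $\ell_\mu=\ell$. Define $\mu_0$ by replacing $\mu$ with its linear interpolant on a small interval around each of the points $\xi_i$ of that paper. Then (B3) holds. The function $\mu_0$ is locally Lipschitz, with $2\mu_0'+(p_1-1)(\sigma')^2\le c$ and $|\mu_0'|\le c\jb{\cdot}^\ell$ almost everywhere. Integration and the Cauchy--Schwarz inequality give (B2). Thus our setting contains that of the error estimates in \cite{MSY22}, with $\gamma=0$.
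\end{rem}

\begin{theorem}\label{T1}
Under (B1) to (B3), the SDE \eqref{sde} has a unique strong solution $X$.
\end{theorem}

For $n\in\N$ put $\ut=\lfloor nt\rfloor/n$. The time-continuous tamed Euler scheme is
\[
\eul_{n,t}=x_0+\int_0^t\mu_n(\eul_{n,\underline s})\,ds+\int_0^t\sigma_n(\eul_{n,\underline s})\,dW_s,\qquad \mu_n=\theta_n\mu,\quad\sigma_n=\theta_n\sigma,
\]
where $\theta_n(x)=(1+\eps_n|x|^\ell)^{-1}$ if $\ell>0$, and $\theta_n=1$ if $\ell=0$. We consider two choices:
\[
\text{(T1)}\quad\eps_n=n^{-1/2},\qquad\qquad\text{(T2)}\quad\eps_n=n^{-1}\ln^2(n+1).
\]
The choice (T1) gives the scheme of \cite{Sab16,MSY22}.

\begin{theorem}\label{T2}
Assume (B1) to (B3) and use (T1). Let $p\in(0,p_1)$ and $\kappa\in(0,1]$ satisfy $p(1+\gamma+\kappa\ell)<p_0$. Then there is $c\in(0,\infty)$ such that, for all $n\in\N$,
\[
\EE\bigl[\|X-\eul_n\|_\infty^p\bigr]^{1/p}\le c\,n^{-\kappa/2}.
\]
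\end{theorem}

Thus the rate is $1/2$ for $p<\min(p_1,p_0/(1+\gamma+\ell))$. If $d=1$ and $p_0/(\ell+1)\le p<\min(p_0,p_1)$, every rate below $(p_0-p)/(2\ell p)$ is attained. Taking $\mu_0=0$ and $\ell=\gamma=0$ gives the following result.

\begin{cor}\label{C1}
Let $\mu$ be bounded and measurable, and let $\sigma$ be bounded, Lipschitz continuous and uniformly elliptic. Then, for every $p\in(0,\infty)$, the classical Euler scheme satisfies $\EE[\|X-\eul_n\|_\infty^p]^{1/p}\le c\,n^{-1/2}$.
\end{cor}

\begin{theorem}\label{T3}
Assume (B1) to (B3) with $d=1$ and use (T2). Let $p\in(0,p_1)$ and $\kappa\in(0,1]$ satisfy $p(1+\kappa\ell)<p_0$. Then there is $c\in(0,\infty)$ such that, for all $n\in\N$,
\[
\EE\bigl[\|X-\eul_n\|_\infty^p\bigr]^{1/p}\le c\,(n^{-1/2}+\eps_n^\kappa).
\]
\end{theorem}

Here the rate is $1/2$ for $p<\min(p_1,2p_0/(\ell+2))$, as one sees by taking $\kappa$ slightly above $1/2$. For larger $p<\min(p_0,p_1)$, every rate below $(p_0-p)/(\ell p)$ is attained.

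We turn to lower bounds. Let $d=m=1$ and $\ell>0$. The coefficients
\begin{equation}\label{ex1}
\mu(x)=-\tfrac{p_0-1}2\,x|x|^\ell,\qquad\sigma(x)=x|x|^{\ell/2}
\end{equation}
satisfy (B1) to (B3) with $b=0$ whenever $p_1\le p_1^*=1+4(p_0-1)(\ell+1)/(\ell+2)^2$. Note that $p_1^*>2p_0/(\ell+2)>p_0/(\ell+1)$.

\begin{theorem}\label{T4}
Consider \eqref{ex1} with a sufficiently large $x_0>0$. For every $p>0$ there is $c>0$ such that the following holds for all large $n$.
\begin{itemize}
\item[(i)] The scheme with (T1) satisfies
\[
\EE\bigl[\|X-\eul_n\|_\infty^p\bigr]\ge\begin{cases}c\,n^{-p/2}\ln n,&\text{if }p=p_0/(\ell+1),\\ c\,n^{-(p_0-p)/(2\ell)},&\text{if }p>p_0/(\ell+1).\end{cases}
\]
\item[(ii)] If $Y_1,\dots,Y_n$ are measurable functions of $(W_{1/n},W_{2/n},\dots,W_1)$, then
\[
\EE\bigl[\max_{1\le i\le n}|X_{i/n}-Y_i|^p\bigr]\ge c\,n^{-(p_0-p)/\ell}.
\]
\end{itemize}
\end{theorem}

These exponents match those of Theorems~\ref{T2} and~\ref{T3}. The restriction $p<p_1$ is not an artifact either.

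\begin{theorem}\label{T5}
Let $d=m=1$, $x_0=1$ and $p_1>2$. There are coefficients that satisfy (B1) to (B3) with $b=0$, with this $p_1$, and with every $p_0>2$ and $\ell>0$, such that for both (T1) and (T2) and every $p>p_1$,
\[
\lim_{n\to\infty}\sqrt n\;\EE\bigl[\|X-\eul_n\|_\infty^p\bigr]^{1/p}=\infty .
\]
\end{theorem}

Both examples lie in the class considered in \cite{MSY22}.

\begin{rem}\label{open}
We do not decide whether the rate $1/2$ holds at $p=p_1$, or for (T2) at $p=2p_0/(\ell+2)$. The optimality of the bounds involving $p_0$ is shown for $p_1\le p_1^*$ only. For $d\ge2$ we do not know whether $\gamma$ can be removed from Theorem~\ref{T2}. Condition (B3) also excludes the degenerate multidimensional equations of \cite{MRY25}.
\end{rem}

\section{Proofs}\label{s3}

Subsection~\ref{ss1} constructs a transformation that removes $b$ and proves Theorem~\ref{T1}. Subsection~\ref{ss2} gives moment estimates and Subsection~\ref{ss3} the quadrature estimate. The upper bounds are proved in Subsection~\ref{ss4} and the lower bounds in Subsections~\ref{ss5} and~\ref{ss6}.

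The letter $c$ denotes finite positive constants that may change from line to line and do not depend on $n$ or on time and space variables. By (B2),
\begin{equation}\label{growth}
|\sigma(x)-\sigma(y)|^2\le c(\jb{x}+\jb{y})^\ell|x-y|^2,\quad|\mu(x)|\le c\jb{x}^{\ell+1},\quad|\sigma(x)|^2\le c\jb{x}^{\ell+2}.
\end{equation}

\subsection{The transformation}\label{ss1}

Put $\|g\|_{q,*}=\sup_z\|g\|_{L_q(B(z,1))}$. Let $\Gc$ be the class of Borel functions $g$ that vanish outside $K_{3\delta}$ and satisfy $\|g\|_{q,*}<\infty$ for all $q<\infty$. We write $\nabla u$ for the Jacobian of $u$, and $a:\nabla^2u=\sum_{i,j}a_{ij}\partial_i\partial_ju$.

\begin{lemma}\label{L1}
There are $u\in C^1(\R^d,\R^d)$ with $|u|\le\delta$, $|\nabla u|\le1/2$ and $\nabla^2u\in\Gc$, bounded functions $\psi_0,\psi_1,\psi_2$, and $g\in\Gc$ with the following properties, where $G(x)=x+u(x)$ and $f=\nabla G\,b$.
\begin{itemize}
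\item[(i)] The functions $u,\psi_0,\psi_1,\psi_2$ vanish outside $K_{\delta/2}$.
\item[(ii)] $\frac12a:\nabla^2u=\psi_0-f$ almost everywhere, and
\[
\widetilde\mu:=\nabla G\,\mu_0+\psi_0=\mu_0\circ G+\psi_1,\qquad\widetilde\sigma:=\nabla G\,\sigma=\sigma\circ G+\psi_2 .
\]
\item[(iii)] $|\nabla^2u|\le g$, and $|\psi(x)-\psi(y)|\le c(1+g(y))|x-y|$ for all $x,y\in\R^d$ and all $\psi\in\{\nabla u,\psi_0,\psi_1,\psi_2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\rho\le\delta/6$ and tile $\R^d$ by cubes of diameter $\rho$. Let $C_j$ be those that meet $K$, let $z_j$ be their centres, and put $B_j=B(z_j,2\rho)\subset K_{\delta/2}$. The overlap of the $B_j$ is bounded in terms of $d$. Choose $\chi_j\in C_c^\infty(B_j)$, all translates of one function, with $0\le\chi_j\le1$, $\chi_j=1$ on $B(z_j,\rho)$ and $|\nabla\chi_j|\le c/\rho$.

Let $f\colon\R^d\to\R^d$ be bounded, Borel and zero outside $K$. Let $v_j$ solve $\frac12a:\nabla^2v_j=-f1_{C_j}$ in $B_j$ with zero boundary values. We rescale $B_j$ to the unit ball and use the $W^{2,q}$-theory of the Dirichlet problem \cite[Theorems 9.1, 9.13, 9.15]{GT}, which is elementary for $d=1$, together with Sobolev's embedding. For $d<q<\infty$ this gives
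\[
\rho^{-2}\|v_j\|_\infty+\rho^{-1}\|\nabla v_j\|_\infty+\rho^{-d/q}\|\nabla^2v_j\|_{L_q(B_j)}\le c_q\|f\|_\infty,
\]
with $c_q$ independent of $j$ and $\rho$. Hence $Tf=\sum_j\chi_jv_j$ satisfies $\|Tf\|_\infty+\|\nabla Tf\|_\infty\le c\rho\|f\|_\infty$ and
\[
\tfrac12a:\nabla^2Tf=-f+\sum_j\bigl(\nabla v_j\,a\nabla\chi_j+\tfrac12v_j\,(a:\nabla^2\chi_j)\bigr).
\]
For small $\rho$ the map $f\mapsto(I+\nabla Tf)b$ is a contraction in the supremum norm. Let $f$ be its fixed point, let $u=Tf$, and let $\psi_0$ be the last sum. For small $\rho$ we have $|u|\le\delta$ and $|\nabla u|\le1/2$. Define $\psi_1$ and $\psi_2$ by (ii). Then (i) and (ii) hold.

By (B3), each $\psi$ in (iii) is bounded and continuous, and $\nabla\psi\in\Gc$. Let $k$ be the sum of the four functions $|\nabla\psi|$ and put
\[
g(y)=k(y)+\sup_{0<t\le\delta}\Bigl(\frac1{|B(y,t)|}\int_{B(y,t)}k^{2d}\Bigr)^{1/(2d)} .
\]
The Hardy--Littlewood maximal theorem gives $g\in\Gc$. For $|x-y|\le\delta$, (iii) is Morrey's inequality on the ball $B(y,|x-y|)$. For $|x-y|>\delta$ it follows from the boundedness of $\psi$.
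\end{proof}

Note that $\frac12|x-y|\le|G(x)-G(y)|\le2|x-y|$.

\begin{lemma}\label{L2}
Let $dY_t=A_t\,dt+B_t\,dW_t$ be an It\^o process in $\R^d$ and let $\tau\le1$ be a stopping time. Suppose that $|A_t|+|B_t|\le C$ and $B_tB_t^\top\ge I/C$ whenever $t<\tau$ and $Y_t\in K_{4\delta}$. Then, for every $k\in\Gc$,
\[
\EE\Bigl[\exp\Bigl(\int_0^\tau|k(Y_t)|\,dt\Bigr)\Bigr]\le c,
\]
with $c$ depending only on $k,C,\delta,d,m$. Moreover, It\^o's formula holds for $G(Y)$ on $[0,\tau]$, and changing $\nabla^2u$ on a null subset of $K_{3\delta}$ does not affect it.
\end{lemma}

\begin{proof}
Let $S=S_0'\le\tau$ be a stopping time. Let $S_j$ be the first time after $S'_{j-1}$ at which $Y\in\overline{K_{3\delta}}$, and let $S_j'$ be the first time after $S_j$ at which $|Y-Y_{S_j}|\ge\delta/2$, both truncated at $\tau$. On $[S_j,S_j')$ the coefficients are bounded and uniformly elliptic. For such a process, Krylov's estimate \cite[Section 2.2]{Kry} bounds the expected integral of $|k(Y)|$ up to the exit time from a ball by a constant times the $L_d$-norm of $k$ on that ball. Thus
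\[
\EE\Bigl[\int_{S_j}^{S_j'}|k(Y_t)|\,dt\Bigm|\F_{S_j}\Bigr]\le c\|k\|_{d,*}1_{\{S_j<\tau\}} .
\]
By Doob's inequality there is $t_0>0$ such that, given $\F_{S_j}$, the event $S'_j\ge(S_j+t_0)\wedge\tau$ has probability at least $1/2$. This event occurs for at most $1+1/t_0$ indices $j$ with $S_j<\tau$. So the conditional expectation of the number of $j$ with $S_j<\tau$ is at most $2+2/t_0$, and
\begin{equation}\label{kry}
\EE\Bigl[\int_S^\tau|k(Y_t)|\,dt\Bigm|\F_S\Bigr]\le c\|k\|_{d,*}.
\end{equation}
For large $N$, the right-hand side with $k1_{\{|k|>N\}}$ in place of $k$ is at most $1/2$. Khasminskii's lemma then bounds the exponential moment by $2e^N$. For It\^o's formula, stop $Y$ on leaving a large ball, mollify $u$, and use \eqref{kry} to pass to the limit in the second order term. The last claim also follows from \eqref{kry}.
\end{proof}

The class $\Gc$ is closed under powers and scalar multiples. Hence all the integrals $\int_0^\tau g(Y_t)^q\,dt$, $q\ge 1$, have exponential moments of every order. The next lemma is a stochastic Gronwall inequality.

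\begin{lemma}\label{L3}
Let $r\ge2$, $0<p<p'<r$ and $1/q=1/p-1/p'$. Let $dY_t=A_t\,dt+B_t\,dW_t$ with $Y_0=0$, and let $\tau\le1$ be a stopping time. Suppose that on $[0,\tau)$,
\[
2Y\cdot A+(r-1)|B|^2\le\Gamma|Y|^2+\alpha|Y|+\beta,
\]
where $\Gamma,\alpha,\beta\ge0$ are measurable processes and $\Gamma$ is progressive. Then
\[
\Bigl\|\sup_{t\le\tau}|Y_t|\Bigr\|_{L_p}\le c\,\bigl\|e^{\int_0^\tau\Gamma dt}\bigr\|_{L_q}\|F\|_{L_{p'}},\qquad F=\int_0^\tau\alpha\,dt+\Bigl(\int_0^\tau\beta\,dt\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The process $\widetilde Y_t=\exp(-\frac12\int_0^t\Gamma\,ds)Y_t$, with coefficients $\widetilde A,\widetilde B$, satisfies the hypothesis with $\Gamma=0$. By It\^o's formula, $|\widetilde Y_t|^r$ is at most a local martingale plus the adapted increasing process
\[
\frac r2\int_0^t|\widetilde Y|^{r-2}\bigl(2\widetilde Y\cdot\widetilde A+(r-1)|\widetilde B|^2\bigr)_+\,ds .
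\]
Let $Y^*$ be the supremum of $|\widetilde Y|$ up to $\tau$, stopped at level $N$. Lenglart's inequality \cite[Proposition IV.4.7]{RY} with exponent $p'/r<1$ and Young's inequality give
\[
\EE[(Y^*)^{p'}]\le c\,\EE\bigl[\bigl((Y^*)^{r-1}F+(Y^*)^{r-2}F^2\bigr)^{p'/r}\bigr]\le\tfrac12\EE[(Y^*)^{p'}]+c\,\EE[F^{p'}].
\]
Let $N\to\infty$ and apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The coefficients $\mu_0,\sigma$ are locally Lipschitz and satisfy (B1), so the corresponding SDE has a global strong solution. The function $\sigma^\top a^{-1}b$, set to zero outside $K$, is bounded. Girsanov's theorem therefore yields a weak solution of \eqref{sde}. By Lemmas~\ref{L1} and~\ref{L2}, every solution satisfies
\begin{equation}\label{GX}
dG(X_t)=\widetilde\mu(X_t)\,dt+\widetilde\sigma(X_t)\,dW_t .
\end{equation}
Let $X,X'$ be two solutions with the same $W$. By (B2)(i) and Lemma~\ref{L1}, the process $Y=G(X)-G(X')$ satisfies the hypothesis of Lemma~\ref{L3} with $r=2$, $\Gamma=c(1+g(X))^2$ and $\alpha=\beta=0$. Hence $X=X'$, and the Yamada--Watanabe theorem completes the proof.
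\end{proof}

\subsection{$L_p$-estimates of the solution and the tamed Euler scheme}\label{ss2}

In Subsections~\ref{ss2} to~\ref{ss4} we assume either (T1), or (T2) with $d=1$ and $\gamma=0$. For fixed $n$ the tamed coefficients grow at most linearly, so $\|\eul_n\|_\infty$ has all moments. We may therefore assume that $n$ is large. We write $\eul=\eul_n$, $h=1/n$, $t_i=ih$ and $\eul_i=\eul_{t_i}$. In both cases
\begin{equation}\label{eps}
h\ln^2n\le\eps_n\le h^{1/2}.
\end{equation}
Put
\begin{gather*}
\lambda_n(x)=1+\theta_n(x)\,\frac{|x\cdot\mu(x)|+|\sigma(x)|^2}{\jb{x}^2},\\
\zeta_i=1+h^{-1/2}\sup_{t_i\le t\le t_{i+1}}|W_t-W_{t_i}|,\qquad D_i=\sup_{t_i\le t\le t_{i+1}}|\eul_t-\eul_i| .
\end{gather*}
By \eqref{growth}, $h\lambda_n\le ch/\eps_n$, which tends to zero. Moreover,
\begin{equation}\label{coef}
\begin{gathered}
|\sigma_n(x)|^2\le\jb{x}^2\lambda_n(x),\qquad|\mu_n(x)|\le c\jb{x}^{1+\gamma}\lambda_n(x),\\
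h|\mu_n(x)|\le c\jb{x}\bigl(h^{1/2}+h\lambda_n(x)\bigr).
\end{gathered}
\end{equation}
The last bound follows from $|\mu_n(x)|\le c\jb{x}/\eps_n$ for (T1), and from $\gamma=0$ for (T2). Consequently,
\begin{equation}\label{step}
D_i\le c\jb{\eul_i}\bigl(h\lambda_n(\eul_i)\bigr)^{1/2}\zeta_i .
\end{equation}
All terms that involve superlinear growth will be controlled by the single random variable
\[
\Xi=\sup_{t\le1}\jb{X_t}+\sup_{t\le1}\jb{\eul_t}+\sum_{i=0}^{n-1}h\lambda_n(\eul_i)\jb{\eul_i}\zeta_i^2 .
\]
Indeed, \eqref{coef} and \eqref{step} give the pathwise bounds
\begin{equation}\label{path}
\sum_{i=0}^{n-1}D_i^2\le c\,\Xi^2,\qquad\int_0^1|\sigma_n(\eul_\ut)|^2dt\le\Xi^2,\qquad\int_0^1|\mu_n(\eul_\ut)|\,dt\le c\,\Xi^{1+\gamma}.
\end{equation}

\begin{lemma}\label{L4}
For every $q<p_0$ we have $\sup_n\EE[\Xi^q]<\infty$.
\end{lemma}

\begin{proof}
Let $q\in[1,p_0)$, $\bar q=\max(q,2)$ and $V=\jb{\cdot}^q$. Choose $\nu<1$ with $\nu(p_0-1)>\bar q-1$. By (B1), $x\cdot\mu(x)\le c\jb{x}^2-|x\cdot\mu(x)|$. We use this for the part $2(1-\nu)x\cdot\mu(x)$ and (B1) for the rest, and obtain
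\[
2x\cdot\mu(x)+(\bar q-1)|\sigma(x)|^2\le c\jb{x}^2-c^{-1}\bigl(|x\cdot\mu(x)|+|\sigma(x)|^2\bigr).
\]
Since $\nabla^2V\le q(\bar q-1)\jb{\cdot}^{q-2}I$ and $\theta_n^2\le\theta_n\le1$, it follows that
\begin{equation}\label{gen}
\mu_n\cdot\nabla V+\tfrac12\sigma_n\sigma_n^\top:\nabla^2V\le(c-\lambda_n/c)V .
\end{equation}
The same computation without taming shows that $e^{-ct}V(X_t)$ is a supermartingale. Hence $\PP(\sup_t\jb{X_t}\ge R)\le cR^{-q}$. As $q<p_0$ is arbitrary, $\sup_t\jb{X_t}$ has all moments of order below $p_0$.

The remainder in the second order Taylor expansion of $V(x+\Delta)$ at $x$ is at most $cV(x)(\rho^3+\rho^{q+3})$, where $\rho=|\Delta|/\jb{x}$. For $\rho\le1/2$ this follows from $|\nabla^3V|\le c\jb{\cdot}^{q-3}$, and for $\rho>1/2$ by bounding each term separately. Take $x=\eul_i$ and $\Delta=\eul_{i+1}-\eul_i$. By \eqref{step}, the conditional expectation of the remainder is at most $c(h\lambda_n)^{3/2}V$. By \eqref{coef}, $h^2|\mu_n|^2|\nabla^2V|\le c(h+(h\lambda_n)^2)V$. Since $h\lambda_n\to0$ uniformly, \eqref{gen} yields for large $n$
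\[
\EE[V(\eul_{i+1})\mid\F_{t_i}]\le\bigl(1+ch-h\lambda_n(\eul_i)/c\bigr)V(\eul_i).
\]
Thus $(1+ch)^{-i}V(\eul_i)$ is a supermartingale, and $\max_i\jb{\eul_i}$ is bounded in $L_q$ for every $q<p_0$. Summation also gives
\begin{equation}\label{diss}
\EE\Bigl[\sum_{j=i}^{n-1}h\lambda_n(\eul_j)V(\eul_j)\Bigm|\F_{t_i}\Bigr]\le cV(\eul_i).
\end{equation}
Now let $q\in[2,p_0)$ and $\xi_i=h\lambda_n(\eul_i)\jb{\eul_i}\zeta_i^2$. As $h\lambda_n\le1$, \eqref{step} and \eqref{diss} give $\sum_i\EE[D_i^q+\xi_i^q]\le c$. So $\sup_t\jb{\eul_t}$ and $\max_i\xi_i$ are bounded in $L_q$. By \eqref{diss} with exponent $1$,
\[
\EE\Bigl[\sum_{j\ge i}\xi_j\Bigm|\F_{t_{i+1}}\Bigr]\le\xi_i+c\jb{\eul_{i+1}}\le\EE[\Theta\mid\F_{t_{i+1}}],\qquad\Theta=\max_j\xi_j+c\max_j\jb{\eul_j}.
\]
For nonnegative adapted $\xi_j$, such an inequality implies $\|\sum_j\xi_j\|_{L_q}\le q\|\Theta\|_{L_q}$ by Garsia's lemma \cite[VI.99]{DM}.
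\end{proof}

\subsection{A quadrature estimate for the tamed Euler scheme}\label{ss3}

Let $H$ denote random variables, possibly different at each occurrence, with $H\ge1$ and $\sup_n\EE[H^q]<\infty$ for all $q<\infty$. Define
\[
\tau=1\wedge\inf\bigl\{t:\ \eps_n(\jb{X_t}+\jb{\eul_t})^\ell\ge1\ \text{ or }\ |W_t-W_\ut|\ge h^{1/2}(\ln n)^{3/4}\bigr\}.
\]
Let $t<\tau$, $x=\eul_\ut$ and $y=\eul_t$, and write $\zeta=\zeta_i$ if $t\in[t_i,t_{i+1})$. Then $\theta_n(x)\ge1/2$. By (B2) and \eqref{growth},
\[
|\mu(x)-\mu(y)|\le c+c\eps_n^{-1}|x-y|,\qquad|\sigma(x)-\sigma(y)|\le c\eps_n^{-1/2}|x-y| .
\]
With \eqref{eps} we obtain, for both $z=x$ and $z=y$,
\[
|x-y|\le h|\mu(x)|+h^{1/2}(\ln n)^{3/4}|\sigma(x)|\le c(\ln n)^{-1/4}\bigl(1+|\mu(z)|+|\sigma(z)|+|x-y|\bigr).
\]
Hence, for large $n$ and $t<\tau$:
\begin{equation}\label{near}
\text{if $x$ or $y$ lies in $K_{4\delta}$, then both lie in $K_{5\delta}$ and $|x-y|\le ch^{1/2}\zeta$.}
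\end{equation}
In particular, Lemma~\ref{L2} applies to $\eul$ and $\tau$, with constants independent of $n$.

For a positive definite matrix $A$, let $P^A_tk(y)=\EE[k(y+\sqrt t\,A^{1/2}N)]$, where $N$ is a standard normal vector. The next lemma solves the discrete Poisson equation.

\begin{lemma}\label{L5}
Let $\mathcal A$ be the set of symmetric matrices with eigenvalues in $[1/C,C]$, and let $k$ be bounded and Borel. For $A\in\mathcal A$ there are functions $\Phi^A$, jointly measurable in $A$ and the space variable, such that
\[
h\,(P_h^A\Phi^A-\Phi^A)=\int_0^h(P^A_tk-k)\,dt,
\]
$\|\Phi^A\|_\infty\le c\|k\|_\infty$ and $\|\Phi^A-\Phi^{A'}\|_\infty\le c|A-A'|\,\|k\|_\infty$. The constant depends only on $C$ and $d$.
\end{lemma}

\begin{proof}
Consider the errors of the trapezoidal rule,
\[
e_j^A=\int_j^{j+1}P^A_{th}k\,dt-\tfrac12\bigl(P^A_{jh}k+P^A_{(j+1)h}k\bigr),\qquad j\ge0 .
\]
Let $\varphi_A$ be the centred Gaussian density with covariance $A$. By scaling, for $i\in\{0,2\}$ and $A,A'\in\mathcal A$,
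\[
\|\partial_t^i\varphi_{thA}\|_{L_1}\le ct^{-i},\qquad\|\partial_t^i(\varphi_{thA}-\varphi_{thA'})\|_{L_1}\le ct^{-i}|A-A'| .
\]
We use $i=0$ for $j=0$ and $i=2$ for $j\ge1$. This gives $\|e_j^A\|_\infty\le c(1+j)^{-2}\|k\|_\infty$, and the same bound for $e_j^A-e_j^{A'}$ with an additional factor $|A-A'|$. So $\Phi^A=\frac12k-\sum_{j\ge0}e_j^A$ satisfies both estimates. Since $P_h^Ae_j^A=e_{j+1}^A$,
\[
P^A_h\Phi^A-\Phi^A=\tfrac12(P_h^Ak-k)+e^A_0=\int_0^1P^A_{th}k\,dt-k.\qedhere
\]
\end{proof}

\begin{prop}\label{P1}
Let $f$ be bounded, Borel and zero outside $K$, and put
\[
Q_t=\int_0^{t\wedge\tau}\bigl(f(\eul_s)-f(\eul_{\underline s})\bigr)\,ds .
\]
Then $\|Q\|_\infty\le h^{1/2}\,\Xi H$.
\end{prop}

\begin{proof}
We may assume that $f$ is real-valued. Put $\chi=(1-\dist(\cdot,K)/\delta)_+$ and $A(x)=\max(\theta_n(x),1/2)^2a(x)$. If $\ell\ge1$, then $\theta_n$ is Lipschitz uniformly in $n$. If $\ell<1$, then $|\theta_n(x)-\theta_n(x')|\le\eps_n(1+|x-x'|)$. So $|A(x)-A(x')|\le c(|x-x'|+h^{1/2})$ on $K_\delta$. Apply Lemma~\ref{L5} with $k=f$, and put $\Phi(x,y)=\chi(x)\Phi^{A(x)}(y)$ for $x\in K_\delta$ and $\Phi(x,y)=0$ otherwise. Then $\Phi$ is bounded uniformly in $n$, and
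\begin{equation}\label{PhiLip}
|\Phi(x,y)-\Phi(x',y)|\le c(|x-x'|+h^{1/2})\qquad\text{for all }x,x',y\in\R^d .
\end{equation}
Define
\[
I_i=\int_{t_i}^{t_{i+1}}\bigl(f(\eul_s)-f(\eul_i)\bigr)\,ds,\qquad\xi_i=\chi(\eul_i)I_i-h\bigl(\Phi(\eul_i,\eul_{i+1})-\Phi(\eul_i,\eul_i)\bigr).
\]
Then $|\xi_i|\le ch$, and $\xi_i=0$ if $\eul_i\notin K_\delta$. Suppose that $t_i<\tau$ and $\eul_i=x\in K_\delta$. For $t\le h$, the conditional law of $\eul_{t_i+t}$ given $\F_{t_i}$ is $\mathcal N(x+t\mu_n(x),tA(x))$. Its total variation distance from $\mathcal N(x,tA(x))$ is at most $ch^{1/2}$. For the latter laws the two terms in $\xi_i$ have the same mean, by Lemma~\ref{L5}. Therefore
\[
|\EE[\xi_i\mid\F_{t_i}]|\le ch^{3/2}\quad\text{on }\{t_i<\tau\}.
\]
Since $f=\chi f$, we have $f(y)-f(x)=\chi(x)(f(y)-f(x))+(\chi(y)-\chi(x))f(y)$, and so $|I_i-\chi(\eul_i)I_i|\le chD_i$. Together with \eqref{PhiLip}, this gives on $\{t_i<\tau\}$
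\[
I_i=\bigl(\xi_i-\EE[\xi_i\mid\F_{t_i}]\bigr)+h\bigl(\Phi(\eul_{i+1},\eul_{i+1})-\Phi(\eul_i,\eul_i)\bigr)+O(hD_i+h^{3/2}).
\]
Sum over the indices $i<j$ with $t_i<\tau$. The first terms form a martingale with increments bounded by $ch$, whose maximum is at most $h^{1/2}H$ by Burkholder's inequality. The second terms telescope to $O(h)$. The third terms contribute at most $ch^{1/2}\Xi$, by \eqref{path} and the Cauchy--Schwarz inequality. Finally, $Q_t$ differs from such a sum by $O(h)$.
\end{proof}

\subsection{Proof of Theorems~\ref{T2} and~\ref{T3}}\label{ss4}

Put $\iota=1$ for (T1) and $\iota=0$ for (T2). We need a perturbed form of the monotonicity condition.

\begin{lemma}\label{L6}
Let $r'\in(2,p_1)$ and $z,z',v\in\R^d$. Put $Y=z-z'-v$ and $L=(\jb{z}+\jb{z'})^\ell$. Then
\[
2Y\cdot(\mu_0(z)-\mu_0(z'))+(r'-1)|\sigma(z)-\sigma(z')|^2\le c|Y|^2+cL|v|^2+c\,\iota L|v||Y| .
\]
\end{lemma}

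\begin{proof}
Put $w=z-z'$. By (B2) the left-hand side is at most $c|w|^2+cL|v||w|$. Since $|w|\le|Y|+|v|$, this settles the case $\iota=1$.

If $\iota=0$, then $d=1$ and $\mu_0(z)-\mu_0(z')=-kw$ with $-c\le k\le cL$. Put $\nu=(r'-1)/(p_1-1)<1$. By (B2)(i), multiplied by $\nu$, the left-hand side is at most $cw^2-2(1-\nu)kw^2+2kvw$. For $k\ge0$ the last two terms add up to at most $kv^2/(2-2\nu)$. For $k<0$ they are at most $c(w^2+v^2)$.
\end{proof}

Choose $p'>p$ with $p'(1+\gamma+\kappa\ell)<p_0$ and exponents $r,r'$ with $\max(p',2)<r<r'<p_1$. Take $G,f,g,\psi_j$ from Lemma~\ref{L1}, and let $Q$ be as in Proposition~\ref{P1}. Put $M=\sup_{t<\tau}(\jb{X_t}+\jb{\eul_t})$, so that
\begin{equation}\label{M}
1\le M\le\Xi,\qquad\eps_nM^\ell\le1 .
\end{equation}
For $t<\tau$ we abbreviate $x=\eul_\ut$, $y=\eul_t$, $\theta=\theta_n(x)$ and $\hat g=1+g(y)$.

By Lemma~\ref{L2}, the drift of $G(\eul)$ is $\theta\nabla G(y)\mu(x)+\frac12\theta^2a(x):\nabla^2u(y)$. By Lemma~\ref{L1}(ii) we can therefore write
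\[
dG(\eul_t)=\bigl(\widetilde\mu(x)+f(x)-f(y)+R_1\bigr)\,dt+\bigl(\widetilde\sigma(x)+R_2\bigr)\,dW_t,
\]
where
\begin{align*}
R_1&=(\theta-1)\nabla G(y)\mu(x)+(\theta^2-1)(\psi_0-f)(y)+(\nabla u(y)-\nabla u(x))\mu(x)\\
&\qquad+\psi_0(y)-\psi_0(x)+\tfrac12\theta^2(a(x)-a(y)):\nabla^2u(y),\\
R_2&=(\theta-1)\nabla G(y)\sigma(x)+(\nabla u(y)-\nabla u(x))\sigma(x).
\end{align*}
We have $1-\theta\le\eps_nM^\ell\theta$. The terms without a factor $\theta-1$ vanish unless $x$ or $y$ lies in $K_\delta$, and in that case \eqref{near} applies. With Lemma~\ref{L1}(iii) we obtain
\begin{equation}\label{R}
\begin{aligned}
|R_1|+|\psi_1(y)-\psi_1(x)|&\le c\,\eps_nM^\ell(1+|\mu_n(x)|)+c\,\hat g\,h^{1/2}\zeta,\\
|R_2|+|\psi_2(y)-\psi_2(x)|&\le c\,\eps_nM^\ell|\sigma_n(x)|+c\,\hat g\,h^{1/2}\zeta .
\end{aligned}
\end{equation}

Put $Y=G(X)-G(\eul)-Q$, $z=G(X_t)$ and $z'=G(x)$. By \eqref{GX}, $dY=A\,dt+B\,dW$ on $[0,\tau)$, with
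\begin{align*}
A&=\mu_0(z)-\mu_0(z')+A',&A'&=\psi_1(X_t)-\psi_1(x)-R_1,\\
B&=\sigma(z)-\sigma(z')+B',&B'&=\psi_2(X_t)-\psi_2(x)-R_2 .
\end{align*}
Since $|X_t-y|\le2(|Y_t|+\|Q\|_\infty)$, Lemma~\ref{L1}(iii) and \eqref{R} give
\begin{align*}
|A'|&\le c\,\hat g\,(|Y|+\|Q\|_\infty+h^{1/2}\zeta)+c\,\eps_nM^\ell(1+|\mu_n(x)|),\\
|B'|&\le c\,\hat g\,(|Y|+\|Q\|_\infty+h^{1/2}\zeta)+c\,\eps_nM^\ell|\sigma_n(x)| .
\end{align*}
Furthermore, $Y=z-z'-v$ with $v=G(y)-G(x)+Q_t$. By \eqref{path} and Proposition~\ref{P1},
\begin{equation}\label{v}
\int_0^\tau|v|^2\,dt\le h\,\Xi^2H .
\end{equation}
We have $(r-1)|B|^2\le(r'-1)|\sigma(z)-\sigma(z')|^2+c|B'|^2$. Lemma~\ref{L6}, in which $L\le cM^\ell$, now shows that the hypothesis of Lemma~\ref{L3} holds with $\Gamma=c\,\hat g^2$ and
\begin{align*}
\alpha&=c\,\eps_nM^\ell(1+|\mu_n(x)|)+c\,\iota M^\ell|v|,\\
\beta&=c\,\hat g^2(\|Q\|_\infty^2+h\zeta^2)+c\,\eps_n^2M^{2\ell}|\sigma_n(x)|^2+cM^\ell|v|^2 .
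\end{align*}
By Lemma~\ref{L2}, $\exp(\int_0^\tau\Gamma\,dt)\le H$ and $\int_0^\tau\hat g^2\zeta^2\,dt\le H$. Note that $\iota h^{1/2}\le\eps_n$. Hence \eqref{path}, \eqref{v} and Proposition~\ref{P1} yield
\[
F\le H\bigl(\eps_nM^\ell\,\Xi^{1+\gamma}+h^{1/2}M^{\ell/2}\,\Xi\bigr).
\]
By \eqref{M}, $\eps_nM^\ell\le\eps_n^\kappa\,\Xi^{\kappa\ell}$. If $\kappa\ge1/2$, then $h^{1/2}M^{\ell/2}\le h^{1/2}\,\Xi^{\kappa\ell}$. If $\kappa<1/2$, then $h^{1/2}M^{\ell/2}\le(\eps_nM^\ell)^{1/2}\le\eps_n^\kappa\,\Xi^{\kappa\ell}$. In both cases
\[
F\le(h^{1/2}+\eps_n^\kappa)\,\Xi^{1+\gamma+\kappa\ell}H .
\]
Lemma~\ref{L4} and H\"older's inequality give $\|F\|_{L_{p'}}\le c(h^{1/2}+\eps_n^\kappa)$. By Lemma~\ref{L3} and Proposition~\ref{P1},
\[
\Bigl\|\sup_{t\le\tau}|X_t-\eul_t|\Bigr\|_{L_p}\le c(h^{1/2}+\eps_n^\kappa).
\]

It remains to treat the event $\{\tau<1\}$. On this event, either $\eps_n\Xi^\ell\ge1$ or the event $E=\{\max_i\zeta_i\ge(\ln n)^{3/4}\}$ occurs. Therefore
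\[
\|X-\eul\|_\infty1_{\{\tau<1\}}\le\eps_n^\kappa\,\Xi^{1+\kappa\ell}+\Xi\,1_E .
\]
The probability $\PP(E)\le cn\exp(-(\ln n)^{3/2}/c)$ decays faster than every power of $n$. By Lemma~\ref{L4}, the $L_p$-norm of the right-hand side is at most $c(h^{1/2}+\eps_n^\kappa)$. This proves both theorems.\qed

\subsection{Proof of Theorem~\ref{T4}}\label{ss5}

Let $X^y$ denote the solution started at $y>0$. It stays positive, and $(R^{-1}X^{Ry}_{tR^{-\ell}})_{t\ge0}$ is the solution started at $y$ for a rescaled Brownian motion. Fix $t_0\in(0,1/4]$ such that
\begin{equation}\label{stay}
\PP\Bigl(\sup_{t\le t_0}|X^y_t-y|<1/2\Bigr)\ge1/2\qquad\text{for all }y\in[2,3].
\end{equation}

We first estimate the probability of reaching a high level. For $q>0$, It\^o's formula gives
\[
dX^q=-\tfrac12q(p_0-q)X^{q+\ell}\,dt+qX^{q+\ell/2}\,dW .
\]
So $X^{p_0}$ is a local martingale and a supermartingale. Choose $q\in(0,p_0)$ with $q+\ell\ge p_0$. Then
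\[
\tfrac14\EE[X_{1/4}^{p_0}]\le\int_0^{1/4}\EE[1+X_t^{q+\ell}]\,dt\le c(1+x_0^q),
\]
with $c$ independent of $x_0$. Fix $x_0\ge1$ so large that $\EE[X_{1/4}^{p_0}]\le x_0^{p_0}/2$. For $R>x_0$, optional stopping gives $x_0^{p_0}\le R^{p_0}\PP(\sup_{t\le1/4}X_t\ge R)+x_0^{p_0}/2$.

Let $T$ be the first grid point at which $X\in[2R,3R]$. Apply the last inequality at the level $5R/2$, and then \eqref{stay} at the hitting time of this level. We obtain
\begin{equation}\label{hit}
\PP(T\le1/2)\ge cR^{-p_0}\qquad\text{whenever }R\ge x_0\text{ and }hR^\ell\le t_0 .
\end{equation}

We prove (i). Let $R_0\le R\le n^{1/(2\ell)}$ and $\Delta=\eta\,\eps_nR^{\ell+1}$, where $\eta\le1/2$ is small and $R_0\ge x_0$ is large. Then $\Delta\le R/2$. Put $e=\eul-X$. We claim that
\begin{equation}\label{claim}
\PP(\|e\|_\infty\ge\Delta\mid\F_T)\ge1/4\qquad\text{on }\{T\le1/2\}.
\end{equation}
We may assume that $|e_T|<\Delta$. Let $S$ be the first time after $T$ at which $|X-X_T|\ge R/2$ or $|e|\ge\Delta$, truncated at $T+t_0R^{-\ell}$. For $t\in[T,S]$, the points $X_t$, $\eul_t$ and $\eul_\ut$ lie in $[R,4R]$, and $1-\theta_n(\eul_\ut)\ge\eps_nR^\ell/2$. So the drift of $e$ is
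\[
(1-\theta_n(\eul_\ut))|\mu(\eul_\ut)|+\mu(\eul_\ut)-\mu(X_t)\ge c^{-1}\eps_nR^{2\ell+1}-cR^\ell\bigl(\Delta+|\eul_t-\eul_\ut|\bigr).
\]
On this interval, $|\eul_t-\eul_\ut|\le chR^{\ell+1}+cR^{1+\ell/2}|W_t-W_\ut|$. Integrate over $[T,S]$, take conditional expectations, and use $|e_S-e_T|\le2\Delta$ and $hR^\ell\le1$. This gives
\[
\eps_nR^{2\ell+1}\,\EE[S-T\mid\F_T]\le c\Delta+ch^{1/2}R^{1+\ell/2},
\]
with $c$ independent of $\eta$ and $R$. Since $\eps_n=h^{1/2}$,
\[
R^\ell\,\EE[S-T\mid\F_T]\le c(\eta+R^{-\ell/2})\le t_0/4
\]
for suitable $\eta$ and $R_0$. Hence $S=T+t_0R^{-\ell}$ has conditional probability at most $1/4$. By \eqref{stay}, $|X_S-X_T|\ge R/2$ has conditional probability at most $1/2$. This proves \eqref{claim}.

By \eqref{hit} and \eqref{claim}, $\PP(\|e\|_\infty\ge\eta n^{-1/2}R^{\ell+1})\ge cR^{-p_0}$ for all $R$ in the stated range. Therefore
\[
\EE[\|e\|_\infty^p]\ge c\,n^{-p/2}\int_{R_0}^{n^{1/(2\ell)}}R^{p(\ell+1)-p_0-1}\,dR,
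\]
which yields (i).

For (ii), put $\Psi(y)=\inf_\phi\EE[1\wedge|X^y_{t_0}-\phi(W_{t_0})|]$, where $\phi$ ranges over all Borel functions. The process $Z=(2/\ell)(X^y)^{-\ell/2}$ satisfies $dZ=kZ^{-1}dt-dW$ with a constant $k>0$. This drift is decreasing, so $Z$ depends continuously on its initial value. Hence $\Psi$ is continuous.

Suppose that $\Psi(y)=0$. Then $Z_{t_0}=\phi(W_{t_0})$ almost surely for some $\phi$. Let $Z'$ be the solution driven by $W+w$, where $w(t)=t(t_0-t)$. By the Cameron--Martin theorem, $Z'$ is well defined on $[0,t_0]$ and $Z'_{t_0}=\phi(W_{t_0})=Z_{t_0}$. But $D=Z'-Z+w$ solves $\dot D=k(w-D)/(ZZ')$ with $D_0=0$. Thus $Z'_{t_0}-Z_{t_0}=D_{t_0}>0$, a contradiction. It follows that $\inf_{[2,3]}\Psi>0$.

Now take $R=(t_0n)^{1/\ell}$, so that $hR^\ell=t_0$. On $\{T=t_i\}$ with $t_i\le1/2$, condition on $\F_{t_i}$ and on the increments of $W$ after $t_{i+1}$. Then $Y_{i+1}$ is a function of $W_{t_{i+1}}-W_{t_i}$ alone. By scaling, the conditional expectation of $|X_{t_{i+1}}-Y_{i+1}|^p$ is at least $R^p(\inf_{[2,3]}\Psi)^{\max(p,1)}$. Summing over $i$ and using \eqref{hit} gives the lower bound $cR^{p-p_0}$, which is (ii).\qed

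\subsection{Proof of Theorem~\ref{T5}}\label{ss6}

Define
\[
s(\xi)=1+\sum_{k\ge2}\bigl(1-k!\,|\xi-k^2|\bigr)_+,\qquad\sigma(x)=\begin{cases}x\,s(\ln x),&x>0,\\x,&x\le0,\end{cases}
\]
and
\[
\mu(x)=-\frac{p_1-1}2\int_0^x\sigma'(y)^2\,dy .
\]
We have $1\le s\le2$ and $x\mu(x)\le0$, so (B1) holds for every $p_0$. Condition (B2)(i) follows from the Cauchy--Schwarz inequality. Since $(k!)^2\le c\,e^{\ell k^2}$, condition (B2)(ii) holds for every $\ell>0$. A solution $X^x$ started at $x>0$ stays positive and spends zero time at the kinks of $\sigma$. The linearized equation $dJ=J(\mu'(X^x)\,dt+\sigma'(X^x)\,dW)$, $J_0=1$, has the solution
\[
J^x_t=\exp\Bigl(\int_0^t\sigma'(X^x)\,dW-\frac{p_1}2\int_0^t\sigma'(X^x)^2\,dr\Bigr).
\]

\begin{lemma}\label{L7}
For all $x>0$ and $p>p_1$ we have $\EE[\sup_{t\le1/2}(J_t^x)^p]=\infty$.
\end{lemma}

\begin{proof}
We steer the process $\xi=\ln X^x$ towards the $k$-th peak of $s$ and compare the gain in $J^x$ with the entropy cost. Put $\omega=k!$, $I=(k^2-1/\omega,k^2+1/\omega)$ and $\phi(\xi)=\max(-1,\min(1,\omega(k^2-\xi)))$, and let $\eta\in(0,1]$. Constants in this proof do not depend on $k$, $\eta$ or $N$. Let $T$ be the exit time of $\xi$ from $[-N,N]$, truncated at $1/2$. Let $\PP'$ be the Girsanov measure under which $W$ has drift
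\[
\vartheta=p\,\sigma'(X^x)+\eta\omega\phi(\xi)/s(\xi)
\]
up to time $T$. On $I$ we have $\sigma'(e^\xi)^2=(s+s')(\xi)^2\ge\omega^2/2$ for large $k$. Jensen's inequality gives
\begin{equation}\label{ent}
\begin{aligned}
\ln\EE[(J_T^x)^p]&\ge\EE'\int_0^T\Bigl(p\sigma'\vartheta-\frac{pp_1}2(\sigma')^2-\frac{\vartheta^2}2\Bigr)dt\\
&\ge\frac{p(p-p_1)}4\,\omega^2\,\EE'\int_0^T1_I(\xi_t)\,dt-\frac{\eta^2\omega^2}4 .
\end{aligned}
\end{equation}
Under $\PP'$, the process $\xi$ has diffusion coefficient $s$ and drift $b_0+pss'+\eta\omega\phi$, where $b_0(\xi)=e^{-\xi}\mu(e^\xi)+(p-\frac12)s(\xi)^2\le4p$. The integral of $(s')^2$ over the $j$-th peak is $2\,j!$. Hence $b_0\ge-c\omega/k$ to the left of $I$, and $b_0\ge-c\omega$ on $I$.

Put $V(\xi)=\int_{k^2}^\xi\phi\,s^{-2p}$. Then $-|\xi-k^2|\le V(\xi)\le0$, and $V\to-\infty$ at $\pm\infty$. For large $k$, depending on $\eta$, the drift of $V(\xi)$ under $\PP'$ is
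\[
s^{-2p}\bigl(\tfrac12s^2\phi'+b_0\phi+\eta\omega\phi^2\bigr)\ge c_1\eta\omega-c_2\omega1_I,
\]
with constants $c_1,c_2>0$. In particular, $\EE'[V(\xi_T)]\ge V(\xi_0)-c_2\omega$. So $\PP'(T<1/2)\to0$ as $N\to\infty$, and we may choose $N$ with $\EE'[T]\ge1/4$. Since $V\le0$,
\[
c_2\,\EE'\int_0^T1_I(\xi_t)\,dt\ge\frac{c_1\eta}4-\frac{|\ln x|+k^2}{\omega}\ge\frac{c_1\eta}8
\]
for large $k$. By \eqref{ent}, $\ln\EE[(J_T^x)^p]\ge(c_3\eta-\eta^2/4)\,\omega^2$ with $c_3>0$. Fix a small $\eta$ and let $k\to\infty$.
\end{proof}

We now identify the limit of $U_n=\sqrt n(X-\eul_n)$, following the method of \cite{Roo80,KP91}. Write $J=J^1$. Let $A_n$ and $B_n$ be the difference quotients of $\mu$ and $\sigma$ between $X_t$ and $\eul_{n,t}$, taken to be $\mu'(X_t)$ and $\sigma'(X_t)$ if these points coincide. Put
\[
\alpha_n=\sqrt n\bigl(\mu(\eul_{n,t})-\mu_n(\eul_{n,\ut})\bigr),\qquad\beta_n=\sqrt n\bigl(\sigma(\eul_{n,t})-\sigma_n(\eul_{n,\ut})\bigr).
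\]
Let $J_n$ be the stochastic exponential of $\int A_n\,dt+\int B_n\,dW$. Variation of constants gives
\[
U_{n,t}=J_{n,t}\int_0^tJ_n^{-1}\bigl((\alpha_n-B_n\beta_n)\,dr+\beta_n\,dW\bigr).
\]
By Theorems~\ref{T2} and~\ref{T3}, $\eul_n\to X$ uniformly in probability. Thus $A_n\to\mu'(X)$ and $B_n\to\sigma'(X)$ in every $L_q([0,1])$, $q<\infty$, and $J_n\to J$ uniformly, all in probability. Put $\phi_n(t)=\sqrt n(W_t-W_\ut)$ and $\iota=\lim_n\sqrt n\,\eps_n$. In the same way,
\[
\alpha_n=(\mu'\sigma)(X)\phi_n+\iota|X|^\ell\mu(X)+o(1),\qquad\beta_n=(\sigma'\sigma)(X)\phi_n+\iota|X|^\ell\sigma(X)+o(1),
\]
where the $o(1)$ terms tend to zero in $L_2([0,1])$ in probability.

For every pathwise bounded measurable process $\psi$,
\[
\int_0^t\psi\phi_n\,dr\to0,\qquad\int_0^t\psi\phi_n^2\,dr\to\frac12\int_0^t\psi\,dr,
\]
uniformly in $t$ and in probability. For step functions this is the law of large numbers, and the general case follows by approximation, since $\phi_n$ is bounded in $L_4$. Consequently, with $\psi=J^{-1}(\sigma\sigma')(X)$,
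\[
U_n=\Theta+J\int_0^\cdot\psi\phi_n\,dW+o_\PP(1)
\]
uniformly on $[0,1]$, where $\Theta$ is a functional of $W$ that does not depend on $n$. By Rootz\'en's theorem \cite[Theorem 1.2]{Roo80}, the two limits above imply that $\int\psi\phi_n\,dW$ converges in law, jointly with $W$, to $2^{-1/2}\int\psi\,d\widetilde W$, where $\widetilde W$ is a Brownian motion independent of $W$. Hence $U_n$ converges in law in $C([0,1])$ to $U=\Theta+2^{-1/2}J\int\psi\,d\widetilde W$.

Given $W$, the variable $U_t$ is Gaussian with variance $v_t=\frac12J_t^2\int_0^t\psi^2\,dr$. We have $v_{1/2}>0$ almost surely, and $v_t\ge(J_t/J_{1/2})^2v_{1/2}$ for $t\ge1/2$. By Fatou's lemma,
\[
\liminf_{n\to\infty}\EE[\|U_n\|_\infty^p]\ge\EE[\|U\|_\infty^p]\ge c\,\EE\Bigl[v_{1/2}^{p/2}\sup_{1/2\le t\le1}(J_t/J_{1/2})^p\Bigr].
\]
The right-hand side is infinite by the Markov property at time $1/2$ and Lemma~\ref{L7}.\qed

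\begin{thebibliography}{99}

\bibitem{DJX26} X.~Dai, D.~Jin and J.~Xu, Asymptotic error distribution for tamed Euler method with coupled monotonicity condition, arXiv:2602.09854.

\bibitem{DG20} K.~Dareiotis and M.~Gerencs\'er, On the regularisation of the noise for the Euler--Maruyama scheme with irregular drift, \emph{Electron. J. Probab.} 25 (2020).

\bibitem{DGL23} K.~Dareiotis, M.~Gerencs\'er and K.~L\^e, Quantifying a convergence theorem of Gy\"ongy and Krylov, \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{DM} C.~Dellacherie and P.-A.~Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{DNP23} M.-T.~Do, H.-L.~Ngo and N.-A.~Pho, Tamed-adaptive Euler--Maruyama approximation for SDEs with superlinearly growing and piecewise continuous drift, superlinearly growing and locally H\"older continuous diffusion, arXiv:2305.07298.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

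\bibitem{HG22} H.~Hu and S.~Gan, Strong convergence of the tamed Euler scheme for scalar SDEs with superlinearly growing and discontinuous drift coefficient, arXiv:2206.00088.

\bibitem{HJK11} M.~Hutzenthaler, A.~Jentzen and P.~E.~Kloeden, Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients, \emph{Proc. R. Soc. A} 467 (2011).

\bibitem{HJK12} M.~Hutzenthaler, A.~Jentzen and P.~E.~Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, \emph{Ann. Appl. Probab.} 22 (2012).

\bibitem{Kry} N.~V.~Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{KP91} T.~G.~Kurtz and P.~Protter, Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs, in \emph{Stochastic Analysis}, Academic Press, 1991.

\bibitem{LL21} K.~L\^e and C.~Ling, Taming singular stochastic differential equations: a numerical method, arXiv:2110.01343.

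\bibitem{MRY25} T.~M\"uller-Gronbach, C.~Rauh\"ogger and L.~Yaroslavtseva, On the performance of the Euler--Maruyama scheme for multidimensional SDEs with discontinuous drift coefficient, arXiv:2504.01630.

\bibitem{MSY22} T.~M\"uller-Gronbach, S.~Sabanis and L.~Yaroslavtseva, Existence, uniqueness and approximation of solutions of SDEs with superlinear coefficients in the presence of discontinuities of the drift coefficient, arXiv:2204.02343.

\bibitem{MGY20} T.~M\"uller-Gronbach and L.~Yaroslavtseva, On the performance of the Euler--Maruyama scheme for SDEs with discontinuous drift coefficient, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020).

\bibitem{NS21} A.~Neuenkirch and M.~Sz\"olgyenyi, The Euler--Maruyama scheme for SDEs with irregular drift: convergence rates via reduction to a quadrature problem, \emph{IMA J. Numer. Anal.} 41 (2021).

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

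\bibitem{Roo80} H.~Rootz\'en, Limit distributions for the error in approximations of stochastic integrals, \emph{Ann. Probab.} 8 (1980).

\bibitem{Sab16} S.~Sabanis, Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients, \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{SS22} K.~Spendier and M.~Sz\"olgyenyi, Convergence of the tamed-Euler--Maruyama method for SDEs with discontinuous and polynomially growing drift, arXiv:2212.08839.

\bibitem{Ver80} A.~Yu.~Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Mat. Sb.} 111 (1980).

\bibitem{WHLY26} J.~Wei, J.~Hu, G.~Lv and C.~Yuan, Strong solutions and sharp Euler--Maruyama approximations for SDEs with Lebesgue--Dini drift, arXiv:2602.12456.

\bibitem{Zha11} X.~Zhang, Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients, \emph{Electron. J. Probab.} 16 (2011).

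\bibitem{Zvo74} A.~K.~Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, \emph{Mat. Sb.} 93 (1974).

\end{thebibliography}

\end{document}
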